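# The nonlinear equations of an almost complete intersection, without the almost Cohen–Macaulay hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong, Simis and Vasconcelos computed the multiplicity of the symmetric algebra of an equigenerated almost complete intersection $I$ of finite colength. They deduced a bound on the number of equations of $R[It]$ when this algebra is almost Cohen–Macaulay. We extend the formula to all almost complete intersections in Cohen–Macaulay local rings and, for rings containing a field, we extend the bound to Rees algebras of arbitrary depth. If $\operatorname{depth}R[It]\ge \dim R-1$, there are at most $e_1(I)$ nonlinear equations, and for birational ideals the relation type is the reduction number plus one. Both statements fail when the depth is one less. In general the relation type can be doubly exponential in the number of variables.

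## 1. Introduction

Let $(R,\mathfrak m)$ be a Cohen–Macaulay local ring of dimension $d\ge1$, or a polynomial ring over a field with its homogeneous maximal ideal. Unless stated otherwise, $I=(f_0,\dots,f_d)$ is $\mathfrak m$-primary and minimally generated by $d+1$ elements. Put
$$B=R[X_0,\dots,X_d],\qquad \mathcal R=R[It]=B/\mathcal L,\qquad T=\mathcal L/(\mathcal L_1)=\ker(\operatorname{Sym}I\to\mathcal R).$$
Thus $T$ is the module of nonlinear relations. We write $\lambda$ for length, $\nu$ for the minimal number of generators, and $\deg$ for multiplicity at the maximal homogeneous ideal. The relation type and reduction number are $\operatorname{rt}(I)$ and $\operatorname{red}(I)$. Regularity is taken with respect to $B_+$. In terms of the Hilbert coefficients of $I$, set
$$\rho=e_0(I)-\lambda(R/I),\qquad \sigma=e_1(I)-\rho .$$
Then $\rho=\lambda(I/J)$ for any $d$-generated reduction $J$ of $I$. We count nonlinear equations with their lengths:
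$$\varepsilon(I)=\lambda(T/B_+T)=\sum_{j\ge2}\lambda(\mathcal L_j/B_1\mathcal L_{j-1})\ \ge\ \nu(T).$$

We call $I$ *equigenerated of degree $n$* if $R$ is a polynomial ring and the $f_i$ are forms of degree $n$. The special fibre $\mathcal F(I)$ is then a hypersurface ring of degree $\operatorname{red}(I)+1\le n^{d-1}$. Equality holds exactly when the $f_i$ map $\mathbb P^{d-1}$ birationally onto its image, and $I$ is then called *birational*.

### Known results

The Degree Formula of Hong, Simis and Vasconcelos [HSV, §3.3] says that, for $I$ equigenerated of degree $n$,
$$\deg\operatorname{Sym}I=\sum_{i=0}^d n^i-\lambda(R/I),\qquad \deg T=\rho. \tag{1}$$
If $\mathcal R$ is almost Cohen–Macaulay, that is $\operatorname{depth}\mathcal R\ge d$, they obtain
$$\nu(T)\le\rho,\qquad \operatorname{rt}(I)=\operatorname{red}(I)+1. \tag{2}$$
The theorem of Muiños and Planas-Vilanova [MP] gives (2) in the local setting under the same depth hypothesis. That hypothesis holds for monomial ideals, by Lin and Shen's proof [LS] of the conjecture in [HSV]. It fails already for three general binary forms of degree at least 5, by Burity and Simis [BuS].

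For $d=2$ and any $\mathfrak m$-primary ideal, Rossi [Ro] proved $\operatorname{red}(I)\le\sigma+1$. The general bound for the regularity in this dimension is $\operatorname{reg}\mathcal R\le e_0(e_0-1)$; see [RTT, §1].

Eisenbud and Ulrich [EU, Conjecture 1.3] conjectured that $\operatorname{reg}\mathcal R=\operatorname{reg}\mathcal F(I)$ for all equigenerated $\mathfrak m$-primary ideals. For our equigenerated ideals this would give the equality in (2) with no depth hypothesis. The conjecture holds in the almost Cohen–Macaulay case [RTT, §3]. D. T. Trung [Tr] found a monomial counterexample in two variables, which is not an almost complete intersection.

### New results

The first result extends (1). Its proof is a short Euler characteristic computation.

**Theorem A.** *Let $R$ be any Cohen–Macaulay local ring, and let $I$ be an ideal of height $g\ge1$ generated by $g+1$ elements. Then*
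$$\deg\operatorname{Sym}I=\deg\mathcal R+\sum_{\mathfrak p\supseteq I,\ \operatorname{ht}\mathfrak p=g}\big(e_0(I_{\mathfrak p})-\lambda(R_{\mathfrak p}/I_{\mathfrak p})\big)\deg R/\mathfrak p .$$
*If $I$ is $\mathfrak m$-primary, then for all $j\ge1$*
$$\lambda(T_j)=\lambda(R/I^j)-\lambda(R/I)\binom{j+d-1}{d}, \tag{3}$$
*and, in terms of mixed multiplicities, $\deg\operatorname{Sym}I=\sum_{i=0}^d e(\mathfrak m^{[d-i]},I^{[i]})-\lambda(R/I)$.*

The main result extends (2). Define polynomials in $N$ by
$$\gamma_c(N)=\frac{\binom{N+c-1}{c}-c-1}{N-2},\qquad\text{so that}\quad \gamma_0=0,\quad\gamma_1=1,\quad\gamma_2=\frac{N+3}2 .$$

**Theorem B.** *Suppose that $R$ contains a field and $d\ge2$. Let $c=\max\{0,\ d-\operatorname{depth}\mathcal R\}$.*

1. *With no assumption on the depth,*
$$\nu(T)\le\varepsilon(I)\le\rho+\gamma_c(\operatorname{rt}(I))\,\sigma .$$
*Moreover $\varepsilon(I)\ge\rho$, with equality if and only if $c=0$.*
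2. *Suppose $\operatorname{depth}\mathcal R\ge d-1$, which is automatic for $d=2$. Then*
$$\nu(T)\le e_1(I),\qquad \operatorname{rt}(I)\le\sigma+2,\qquad\operatorname{reg}\mathcal R\le\sigma+1 .$$
3. *Suppose $\operatorname{depth}\mathcal R\ge d-1$ and $I$ is equigenerated of degree $n$. Then $\operatorname{rt}(I)\le n^{d-1}$ and $\operatorname{reg}\mathcal R\le n^{d-1}-1$. If $I$ is birational, then $\operatorname{rt}(I)=\operatorname{red}(I)+1$ and $\operatorname{reg}\mathcal R=\operatorname{reg}\mathcal F(I)$.*

The case $c=0$ of part 1 is the known bound in (2). Example 5 shows that $\nu(T)\le e_1(I)$ is asymptotically sharp. The next theorem shows that the depth threshold $d-1$ cannot be lowered.

**Theorem C.** *Work over $\mathbb C$.*

1. *For four general ternary forms of degree $n\ge4$,*
$$\nu(T)>\tfrac18n^4+\tfrac74n^2>n^3-n^2\ge e_1(I).$$
2. *Let $n\ge11$ with $n\equiv2\pmod 3$, and let $p,q\in\mathbb C[y,z]$ be general forms of degree $n$. Then $I=(xz^{n-1},x^n,p,q)\subset\mathbb C[x,y,z]$ is birational, and*
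$$\operatorname{rt}(I)\ge\frac{(n^2-1)(n-2)}6+1>n^2=\operatorname{red}(I)+1 .$$
3. *For each $r\ge1$ there is an equigenerated almost complete intersection of finite colength, of degree $22r$ in $22r+1$ variables, with*
$$\operatorname{red}(I)<(22r)^{22r}\qquad\text{and}\qquad \operatorname{rt}(I)+1>\frac{2^{2^{r-1}}}{22r}.$$

By Theorem B, the Rees algebras in parts 1 and 2 have depth $1=d-2$. One always has $\operatorname{reg}\mathcal R\ge\operatorname{rt}(I)-1$, and here $\operatorname{reg}\mathcal F(I)=\operatorname{red}(I)$. So the Eisenbud–Ulrich equality fails for almost complete intersections in three variables, and in general it fails by a doubly exponential amount.

## 2. The degree formula

Let $P=\mathbb Z[y_0,\dots,y_d]$ act on $R$ by $y_i\mapsto f_i$, and put $\mathfrak n=(y_0,\dots,y_d)$. The next lemma does not need the $f_i$ to be minimal generators. Its proof works equally for $P=k[y_0,\dots,y_d]$ or $k[[y_0,\dots,y_d]]$ when these rings act on $R$.

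**Lemma 1.** *For $j\ge1$, $\operatorname{Sym}_jI$ is the image of $R\otimes_P\mathfrak n^j\to R\otimes_P\mathfrak n^{j-1}$, with $X_i$ acting as multiplication by $y_i$ on the second factor. Moreover (3) holds.*

*Proof.* The modules $\operatorname{Tor}_i^P(R,P/\mathfrak n)$ are the Koszul homology modules $H_i$ of $f_0,\dots,f_d$. Since $I$ has grade $d$, we have $H_i=0$ for $i\ge2$. Since $d+1>\dim R$, the Euler characteristic vanishes, so $\lambda(H_1)=\lambda(R/I)$.

The module $\mathfrak n^{j-1}/\mathfrak n^j$ is free over $P/\mathfrak n$ of rank $\binom{j+d-1}d$. By induction on $j$, we get $\operatorname{Tor}_i^P(R,P/\mathfrak n^j)=0$ for $i\ge2$, and
$$K_j:=\operatorname{Tor}_1^P(R,P/\mathfrak n^j)=\ker(R\otimes\mathfrak n^j\to I^j)$$
has length $\lambda(R/I^j)$. It also follows that $\operatorname{Tor}_1^P(R,\mathfrak n^{j-1})=0$. Therefore
$$K_j':=\ker(R\otimes\mathfrak n^j\to R\otimes\mathfrak n^{j-1})=\operatorname{Tor}^P_1(R,\mathfrak n^{j-1}/\mathfrak n^j)$$
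has length $\lambda(R/I)\binom{j+d-1}d$.

Multiplication by a monomial of degree $j-1$ maps the pair $\mathfrak n\subset P$ to the pair $\mathfrak n^j\subset\mathfrak n^{j-1}$, and these monomials form a basis of $\mathfrak n^{j-1}/\mathfrak n^j$. By naturality of the connecting map, $K_j'=B_{j-1}K_1$.

Finally, $\bigoplus_jR\otimes\mathfrak n^j=\operatorname{Sym}_R(R\otimes\mathfrak n)$, because $\mathfrak n$ is generated by a regular sequence. Since $I=(R\otimes\mathfrak n)/K_1$, we get $\operatorname{Sym}_jI=(R\otimes\mathfrak n^j)/K_j'$ and $T_j=K_j/K_j'$. ∎

*Proof of Theorem A.* Here $B$ has $g+1$ variables. A power of $I$ kills $T$. The components of $V(IB)$ have dimension at most $d+1=\dim\mathcal R$, and those of dimension $d+1$ are the $V(\mathfrak pB)$ with $\mathfrak p\supseteq I$ of height $g$. For such $\mathfrak p$, a graded prime filtration of $T_{\mathfrak p}$ and formula (3) over $R_{\mathfrak p}$ give
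$$\lambda(T_{\mathfrak pB})=\lim_{j\to\infty}\frac{g!\,\lambda((T_j)_{\mathfrak p})}{j^g}=e_0(I_{\mathfrak p})-\lambda(R_{\mathfrak p}/I_{\mathfrak p}).$$
The first formula now follows from additivity and the associativity formula for multiplicities.

For $\mathfrak m$-primary $I$, Verma [Ve] proved $\deg\mathcal R=\sum_{i=0}^{d-1}e(\mathfrak m^{[d-i]},I^{[i]})$. The missing term $i=d$ is $e_0(I)$, which gives the last formula. ∎

## 3. Kernels of linear matrices

Let $S=k[X_0,\dots,X_d]$, with $k$ an infinite field and $d\ge2$. If a finitely generated graded $S$-module $M$ has Hilbert series $K(t)/(1-t)^{d+1}$, then $\operatorname{rank}M=K(1)$ and its first Chern class is $c_1(M)=-K'(1)$. For a torsion module, $c_1$ is the multiplicity in dimension $d$, so it is nonnegative.

Call $E$ a *linear kernel* if $E\cong\ker(S^a\to S(1)^b)$ for some matrix of linear forms.

The next proposition is in the spirit of Jouanolou duality (see [CPU]), but it needs neither a grading nor a Gorenstein hypothesis. The use of a square presentation matrix to study associated graded modules follows Puthenpurakal [Pu]. In the equigenerated case, $M_{(\mu)}$ denotes the part of a bigraded $B$-module $M$ of degree $\mu$ in the variables of $R$. It is a graded $S$-module.

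**Proposition 2.** *If $R$ is complete with coefficient field $k$, then $T(2)$ is a linear kernel. If $I$ is equigenerated, then each $T_{(\mu)}(2)$ is a linear kernel.*

*Proof.* Let $P=k[[y_0,\dots,y_d]]$. Then $R$ is a finite torsion $P$-module of depth $d$. So it has a minimal resolution
$$0\to P^\ell\xrightarrow{A}P^\ell\to R\to0 .$$
By Lemma 1, $\operatorname{Sym}_jI=\mathfrak n^jP^\ell/A\mathfrak n^{j-1}P^\ell$ for $j\ge1$. Hence
$$T_j\cong\{v\in P^\ell: Av\in\mathfrak n^jP^\ell\}\,/\,\mathfrak n^{j-1}P^\ell, \tag{4}$$
and $X_i:T_j\to T_{j+1}$ is multiplication by $y_i$.

By Artin–Rees there is an $s\ge0$ such that $Av\in\mathfrak n^jP^\ell$ implies $v\in\mathfrak n^{j-2-s}P^\ell$. Expand $A=\sum_{i\ge1}A_i$ and $v=\sum v_i$ into homogeneous parts. An element of $T_j$ is then the same as a tuple $(v_{j-2},\dots,v_{j-2-s})$ satisfying
$$\sum_{m=r}^sA_{m-r+1}v_{j-2-m}=0\qquad(0\le r\le s).$$
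Renaming $y_i$ as $X_i$, we obtain an isomorphism of graded $S$-modules
$$T(2)\cong\ker\Big(\bigoplus_{m=0}^sS(-m)^\ell\longrightarrow\bigoplus_{r=0}^sS(1-r)^\ell\Big). \tag{5}$$

Thus $T(2)=\operatorname{Hom}_S(Q,S)$, where $Q$ is the cokernel of the transposed map. The module $Q$ has generators in degrees $\le0$ and relations in degrees $\le1$. Since the powers of $S_+$ are linearly presented, $Q_{\ge0}$ has a presentation $S(-1)^b\to S^a$. Since $Q/Q_{\ge0}$ has finite length and $\operatorname{depth}S\ge2$, the modules $Q$ and $Q_{\ge0}$ have the same dual. So $T(2)$ is a linear kernel.

In the equigenerated case, use $P=k[y_0,\dots,y_d]$ with $\deg y_i=n$ and a graded resolution. Let $w_1,\dots,w_\ell$ be the degrees of the basis of the source of $A$. The $i$-th coordinate of $v_{j-2-m}$ has internal degree $nj+w_i-n(m+2)$, while $(T_{(\mu)})_j$ is the part of $T_j$ of internal degree $nj+\mu$. So $T_{(\mu)}(2)$ is the kernel of the restriction of (5) to the summands with $w_i-n(m+2)=\mu$. The preceding paragraph applies to this restriction. ∎

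**Lemma 3.** *Let $E$ be a linear kernel with $\operatorname{pd}E\le c$, generated in degrees $\le N-2$. Put $\sigma=-c_1(E)$. Then*
$$\nu_S(E)-\operatorname{rank}E\le\gamma_c(N)\,\sigma .$$

*Proof.* We use the following theorem of Eisenbud–Schreyer and Boij–Söderberg [ES, BoS]: the Betti table of a finitely generated graded $S$-module is a positive rational combination of tables of Cohen–Macaulay modules with pure resolutions. (Erman [Er] used it in a similar way to bound Betti numbers.) The pure table with degrees $0=\delta_0<\dots<\delta_s$, normalized by $\beta_0=1$, has
$$\beta_i=\prod_{l\ne0,i}\frac{\delta_l}{|\delta_l-\delta_i|}.$$
For $s\ge2$ it satisfies $\sum(-1)^i\beta_i=\sum(-1)^i\delta_i\beta_i=0$.

Splitting off summands $S$ from $E$ changes neither side of the inequality. So we may assume $E_0=0$, and also $E\neq0$. Then $S(-1)^a\to S^b$ is a minimal presentation of its cokernel $C$, and $E(-1)$ is the second syzygy of $C$. Every pure table occurring in the decomposition of $C$ has $\delta_0=0$ and $s\le c+2$. If $s\ge2$, it also has $\delta_1=1$ and $2\le u:=\delta_2\le N-1$.

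Both quantities to be compared are linear in the Betti table of $C$:
$$\sigma=\sum_{i\ge2}\sum_j(-1)^i(j-1)\beta_{ij},\qquad \nu_S(E)-\operatorname{rank}E=\beta_2-\sum_{i\ge2}(-1)^i\beta_i .$$
Both vanish on pure tables with $s\le1$. On our normalized pure tables with $s\ge2$, they equal $1$ and $\beta_2-\beta_1+1$ respectively. It therefore suffices to prove $\beta_2-\beta_1+1\le\gamma_c(N)$ for these tables.

Put
$$\Phi(x)=\prod_{l=3}^s(1-x/\delta_l)^{-1}=\sum_{m\ge0}h_mx^m,$$
where $h_m$ is the complete symmetric polynomial in $1/\delta_3,\dots,1/\delta_s$. The series converges at $x=u$. We have $\beta_2=\Phi(u)/(u-1)$ and $\beta_1=u\Phi(1)/(u-1)$. Hence
$$(u-1)(\beta_2-\beta_1+1)=\Phi(u)-u\Phi(1)+u-1=\sum_{m\ge2}h_m(u^m-u).$$
The right side can only increase if we decrease a $\delta_l$ or add factors to $\Phi$. So it is at most its value for the sequence $(\delta_3,\dots,\delta_{c+2})=(u+1,\dots,u+c)$. For that sequence $\Phi(u)=\binom{u+c}c$ and $\Phi(1)=(u+c)/u$. Thus
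$$\beta_2-\beta_1+1\le\frac{\binom{u+c}c-\binom{1+c}{c}}{u-1}=\gamma_c(u+1)\le\gamma_c(N).$$
The last inequality holds because $\binom{u+c}c$ is a convex function of $u\ge1$. ∎

**Lemma 4.** *If $E$ is a linear kernel with $\operatorname{pd}E\le1$, then $\operatorname{reg}E\le\sigma:=-c_1(E)$.*

*Proof.* The cokernel of the linear matrix has projective dimension at most 3, hence depth at least $d-2$. After reducing modulo $d-2$ general linear forms, $E$ is still the kernel of the matrix and has the same Betti numbers. So assume $d=2$.

Let $\mathcal E$ be the sheaf of $E$ on $\mathbb P^2$. Then $E=\Gamma_*(\mathcal E)$, so it suffices to show that $\mathcal E$ is $\sigma$-regular. This is clear if the matrix is zero. Otherwise, the double dual $\mathcal V$ of $\mathcal O^a/\mathcal E$ is a vector bundle of some rank $r\geq 1$. It embeds in $\mathcal O(1)^b$ and has determinant $\mathcal O(\sigma)$.

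We argue as Gruson, Lazarsfeld and Peskine do in [GLP]. The map $\mathcal O^a\to\mathcal V$ is onto outside a finite set. So the Buchsbaum–Rim complex
$$\textstyle\bigwedge^{r+2}\mathcal O^a\otimes\mathcal V^*(-\sigma)\longrightarrow\bigwedge^{r+1}\mathcal O^a\otimes\mathcal O(-\sigma)\xrightarrow{\ \partial\ }\mathcal O^a\longrightarrow\mathcal V$$
is exact outside that set. Let $\mathcal K=\ker\partial$ and $\mathcal E'=\operatorname{im}\partial\subseteq\mathcal E$.

The group $H^2(\mathcal V^*(-1))$ is dual to $H^0(\mathcal V(-2))\subseteq H^0(\mathcal O(-1))^b=0$. The leftmost term of the complex maps to $\mathcal K$ with finitely supported cokernel, so $H^2(\mathcal K(\sigma-1))=0$. Hence $H^1(\mathcal E'(\sigma-1))=0$. Also $H^2(\mathcal E'(\sigma-2))=0$, since $H^2(\mathcal O(-2))=0$. As $\mathcal E/\mathcal E'$ has finite support, the same two vanishings hold for $\mathcal E$. ∎

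## 4. Proof of Theorem B

For parts 1 and 2 we may enlarge the residue field and complete. Then $E=T(2)$ is a linear kernel, and $\varepsilon(I)=\nu_S(E)$. The module $E$ is generated in degrees $\le\operatorname{rt}(I)-2$.

Let $h(t)/(1-t)^d$ be the Hilbert series of $\operatorname{gr}_I(R)$, so that $h(1)=e_0(I)$ and $h'(1)=e_1(I)$. By (3), the Hilbert series of $E$ is
$$\frac{t^{-1}\,(h(t)-\lambda(R/I))}{(1-t)^{d+1}}.$$
Hence $\operatorname{rank}E=\rho$ and $-c_1(E)=e_1(I)-\rho=\sigma$.

By [HeSV, Theorem 10.1] (see also [HSV, §2.1]), $\operatorname{Sym}I$ is Cohen–Macaulay of dimension $d+1$. It is also resolved by the approximation complex, whose $i$-th term is $Z_i\otimes_RB(-i)$ with $Z_i$ the module of Koszul cycles. The first fact gives $\operatorname{depth}T=\min\{d+1,\operatorname{depth}\mathcal R+1\}$, so $\operatorname{pd}_SE=c$. The second gives $\operatorname{reg}\operatorname{Sym}I\le0$, so
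$$\operatorname{reg}\mathcal R\le\max\{0,\operatorname{reg}T-1\}. \tag{6}$$

**Part 1.** The upper bound is Lemma 3. Also $\nu_S(E)\ge\operatorname{rank}E$, with equality exactly when $E$ is free.

**Part 2.** Here $c\le1$. Lemma 3 gives $\varepsilon(I)\le\rho+\sigma=e_1(I)$. Lemma 4 gives $\operatorname{reg}T\le\sigma+2$, which bounds $\operatorname{rt}(I)$ and, by (6), $\operatorname{reg}\mathcal R$. The hypothesis is automatic for $d=2$, because a regular element of $R$ is regular on $\mathcal R$.

**Part 3.** Extend $k$ to an infinite field. Fix $\mu$ with $T_{(\mu)}\ne0$, and consider
$$0\to T_{(\mu)}\to(\operatorname{Sym}I)_{(\mu)}\to\mathcal R_{(\mu)}\to0 .$$
The middle module is generated in degree 0. So it contains a sum of copies of $S$ with torsion quotient, and its $c_1$ is nonnegative. The right module embeds in $\bigoplus_jR_{\mu+nj}$, which has dimension $d$ and multiplicity $n^{d-1}$. Hence $-c_1(T_{(\mu)})\le n^{d-1}$.

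The module $T_{(\mu)}$ is torsion-free, so it has positive rank. Therefore $-c_1(T_{(\mu)}(2))\le n^{d-1}-2$. It has projective dimension at most 1, being a summand of $T$. Proposition 2 and Lemma 4 now give $\operatorname{reg}T\le n^{d-1}$, and the two upper bounds follow.

If $I$ is birational, then $\mathcal F(I)=\mathcal R_{(0)}$ is a hypersurface ring of degree $n^{d-1}$, so both bounds are attained. ∎

**Example 5 (sharpness).** Let $P=\mathbb C[[y_0,y_1,y_2]]$. Let $A$ be a $3\times3$ matrix with first row $(y_0,y_1,y_2)$ and two rows of general quadrics. Put $f=\det A$ and $M=\operatorname{coker}A$. The idealization $R=P/(f)\ltimes M^m$ is Cohen–Macaulay of dimension 2. Take $I=\mathfrak nR$.

The presentation matrix of $R$ over $P$ is block diagonal. By (4), the block $f$ contributes $S(-2)\oplus\dots\oplus S(-5)$ to $T$. Each block $A$ contributes the kernel of $(X_0,X_1,X_2):S(-2)^3\to S(-1)$, which has rank 2 and three generators of degree 3. Hence
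$$\rho=2m+4,\qquad\varepsilon(I)=3m+4,\qquad e_1(I)=3m+10 .$$
The summands coming from the blocks $A$ are killed by $\mathfrak m$. Multiplication by $u\in M$ sends the block $f$ to a block $A$ by $v\mapsto v\operatorname{adj}(A)u$. This map vanishes in degree 3, since $\operatorname{adj}(A)$ has entries in $\mathfrak n^3$. So $\nu(T)\ge3m$. Thus $\nu(T)/e_1(I)\to1$ as $m\to\infty$, and the bound $\nu(T)\le\rho$ fails for $m\ge5$.

## 5. Three variables

### Proof of Theorem C(1)

Let $\phi:\mathbb P^2\to\mathbb P^3$ be the finite morphism given by the four forms. Let $M=\bigoplus_{j\ge0}R_{1+nj}$, whose sheaf is $\phi_*\mathcal O(1)$. Then $\mathcal R_{(1)}$ is the $S$-submodule of $M$ generated by $R_1$.

We claim that $M/\mathcal R_{(1)}$ has finite length. Otherwise, by Nakayama's lemma, some scheme-theoretic fibre of $\phi$ fails to impose independent conditions on linear forms. Such a fibre contains a subscheme $Z$ that either has length 4 or is collinear of length 3. These subschemes form families of dimension 8 and 5 respectively.

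Each such $Z$ imposes independent conditions on forms of degree $n$. If $Z$ lies in a fibre, the four forms span a space of dimension at most 1 in $H^0(\mathcal O_Z(n))$. This is a condition of codimension $3(\operatorname{length}Z-1)$ on the forms, that is, 9 or 6. Since $9>8$ and $6>5$, the claim holds for general forms.

The module $M$ is an $S$-summand of $R$, so it is Cohen–Macaulay of dimension 3. It therefore has a minimal resolution $0\to G_1\to G_0\to M\to0$ in which both free modules have rank
$$\ell=\sum_j\dim(R/I)_{1+nj}\ \ge\ 3+\binom{n+3}2-12\ \ge\ \frac{n^2}2+4 .$$
Write $G_0=(R_1\otimes S)\oplus G'$. The map $G_1\to G'$ has kernel isomorphic to $\mathcal L_{(1)}$ and cokernel $M/\mathcal R_{(1)}$. It is an $(\ell-3)\times\ell$ matrix whose ideal of maximal minors has the generic grade 4.

Its Buchsbaum–Rim complex is therefore a minimal free resolution [Ei, Theorem A2.10]. So $\mathcal L_{(1)}$ has $\binom{\ell}{\ell-2}$ minimal generators over $S$, all of degree at least 2. Since $\mathcal L_{(0)}$ is principal, $R_1\mathcal L_{(0)}$ accounts for at most three of them. Thus
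$$\nu(T)\ge\binom\ell2-3>\frac{n^4}8+\frac{7n^2}4>n^3-n^2,$$
where the last inequality is equivalent to $n^2-8n+22>0$.

Finally, $I\subseteq\mathfrak m^n$ and both ideals have multiplicity $n^3$. Hence $e_1(I)\le e_1(\mathfrak m^n)=n^3-n^2$. ∎

### Proof of Theorem C(2)

Write $n=3j+2$. Let $V=\bigoplus_m\mathbb C[y,z]_{nm}$, graded by $m$. Let $\Pi=\mathbb C[X_2,X_3]$ act on $V$ through a coprime pair $p,q$. Then $V\cong\Pi\oplus\Pi(-1)^{n-1}$. Consider the $n+1$ elements
$$z^{n(n-1)\beta},\qquad z^{n(n-1)\beta}\,yz^{n-1},\qquad z^{n(n-1)\beta}\,z^n\qquad(0\le\beta\le j) \tag{7}$$
of $V$. Their degrees are $(n-1)\beta$, $(n-1)\beta+1$ and $(n-1)\beta+1$.

**Lemma 6.** *For general $p,q$, the elements (7) generate a $\Pi$-submodule of finite colength in $V$, and any $n$ of them are linearly independent over $\Pi$.*

*Proof.* The fibre of the sheaf of $V$ at the point $X_2=0$ is $\mathcal O_Z$, where $Z=\{p=0\}\subset\mathbb P^1$. An element $g\in V_m$ maps to $g/q^m$. Call a coprime pair $(p,q)$ *good* if the images of (7) span $\mathcal O_Z$, and *bad* otherwise. Being good is an open condition. We show that the bad pairs have codimension at least 2 among coprime pairs.

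Put $\tau=y/z$ and $\theta=z^n/q$. Away from $z=0$, the images of (7) are the components of
$$\psi(\tau,\theta)=\big(\theta^{(n-1)\beta},\ \tau\theta^{(n-1)\beta+1},\ \theta^{(n-1)\beta+1}\big)_{0\le\beta\le j}.$$
These are distinct monomials, and they include $1,\tau\theta,\theta$. So $\psi$ embeds $\mathbb C\times\mathbb C^*$ as an irreducible nondegenerate surface $Y\subset\mathbb P^n$.

*Step 1: linearly dependent $n$-tuples have codimension at least 2 in $Y^n$.* A general linear space of codimension 2 meets $\overline Y$ in finitely many points of $Y$, and these points span it [Ha, Proposition 18.10]. By semicontinuity, the span of at most $n-1$ general points of $Y$ meets $Y$ in a finite set.

For $i\le n$, let $W_i\subset Y^i$ consist of the tuples whose first $i-1$ points are independent and whose last point lies in their span. The projection $W_i\to Y^{i-1}$ has finite general fibre. All its fibres have dimension at most 1, because $Y$ is nondegenerate. So $\dim W_i\le2i-2$. Every dependent tuple has an initial segment in some $W_i$, which proves Step 1.

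*Step 2: pairs for which $Z$ is reduced and avoids $z=0$.* After ordering the roots of $p$, such a pair gives a tuple $(\tau_i,\theta_i)_i\in Y^n$. By interpolation, every tuple with distinct $\tau_i$ arises in this way, from a two-dimensional family of pairs. The pair is bad exactly when the tuple is dependent. So the bad pairs have codimension at least 2 in this open set.

Moreover, any $n$ of the monomials in $\psi$, evaluated at $n$ general points, give an invertible matrix. This proves the independence assertion of the lemma.

*Step 3: the remaining pairs.* They form two irreducible divisors, given by "$p$ has a multiple root" and "$z$ divides $p$". It suffices to find one good pair on each.

For the first divisor, start with a double point on which $\theta=1$. It contributes the independent vectors $\psi$ and $\partial\psi/\partial\tau$. For the second, start with the simple point $z=0$. It contributes the vector $(1,0,\dots,0)$. In both cases choose the remaining points $(\tau_i,\theta_i)$ one at a time, with new values $\tau_i$ and outside the span of the earlier vectors. This is possible because $Y$ is nondegenerate. Then choose $q$ by interpolation.

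So the bad pairs have codimension at least 2. The pairs $(p+tq,q)$, with $(p,q)$ bad and $t\in\mathbb C$, therefore have positive codimension. Hence for general $(p,q)$, the pair $(q,p)$ and all pairs $(p-tq,q)$ are good. The elements (7) then span every fibre of the sheaf of $V$, which gives finite colength. ∎

Let $X_0,X_1,X_2,X_3$ correspond to $xz^{n-1},x^n,p,q$. Give $x$ and $X_0$ weight 1, give $X_1$ weight $n$, and give the other variables weight 0. Then $\mathcal L$ is homogeneous for the weight as well as for the usual bigrading.

Let $G$ be the part of $B_{(1)}$ of weight $nj+1$. It is a free $\Pi$-module with basis
$$xX_0^{n\beta}X_1^{j-\beta},\qquad yX_0^{n\beta+1}X_1^{j-\beta},\qquad zX_0^{n\beta+1}X_1^{j-\beta}\qquad(0\le\beta\le j).$$
Substituting the generators of $I$ sends this basis to $x^{nj+1}$ times the elements (7). So $\mathcal L\cap G$ is the kernel of a graded map $G\to V(-j)$, whose cokernel has finite length by Lemma 6.

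This kernel is a second syzygy of rank 1 over $\Pi$, so it is free on one element $\omega$. Comparing first Chern classes on $\mathbb P^1$, the degree of $\omega$ in the $X_i$ is
$$D=j+\sum_{\beta=0}^j\big(3(n-1)\beta+2\big)-(n-1)=\frac{(n^2-1)(n-2)}6+1 .$$

Suppose $\operatorname{rt}(I)<D$. Then $\omega=\sum X_i\omega_i$ with $\omega_i\in\mathcal L$. Taking homogeneous components, we may assume that each $X_i\omega_i$ lies in $(\mathcal L\cap G)_D=\mathbb C\omega$. So $\omega\in X_i\mathcal L$ for some $i$.

This is impossible for $i=2,3$, because $\omega$ generates $\mathcal L\cap G$. By the independence assertion of Lemma 6, every basis element of $G$ has a nonzero coefficient in $\omega$. The basis elements $xX_1^j$ and $xX_0^{nj}$ then exclude $i=0$ and $i=1$. Hence $\operatorname{rt}(I)\ge D$, and $D>n^2$ since $n>8$.

It remains to prove birationality. Set $z=1$, and let $K\subseteq\mathbb C(x,y)$ be generated by the ratios of $x,x^n,p,q$. It contains $p/q$ and $q^{n-1}=(q/x)^{n-1}x^{n-1}$. For general $p,q$, the function $q^{n-1}$ takes $n$ distinct values on the $n$ zeros of $p/q$. So it generates the degree $n$ extension $\mathbb C(y)$ of $\mathbb C(p/q)$. Thus $y\in K$, and then $x\in K$ because $q/x\in K$. ∎

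## 6. Doubly exponential relation type

The syzygies of an arbitrary system of quadrics can be encoded in the Rees algebra of an almost complete intersection of finite colength.

**Proposition 7.** *Let $q_1,\dots,q_m\in\mathbb C[v_1,\dots,v_s]$ be nonzero forms of degree 1 or 2, and let $n=m+2$. There is an equigenerated almost complete intersection $I$ of finite colength, of degree $n$ in $s+2$ variables, such that the syzygies of $q_1,\dots,q_m$ are generated in degrees less than $n(\operatorname{rt}(I)+1)$.*

*Proof.* Choose a linear form $q_0(v)$ that vanishes at no nonzero solution of the system $v_i^n+v_i=0$ $(1\le i\le s)$. Put
$$h=\sum_{j=0}^mq_j(v)\,x^j,$$
and let $H$ be its homogenization to degree $n$ with a new variable $w$. Define
$$I=\big(w^n,\ v_1^n+v_1w^{n-1},\ \dots,\ v_s^n+v_sw^{n-1},\ x^n,\ H\big)\subset\mathbb C[w,v,x].$$
The first $s+2$ forms are a regular sequence, and $H$ is not in their span. Let $D=\operatorname{rt}(I)$. Then $\mathcal L_{(n-2)}$ is generated over $S$ in degrees $\le D$.

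*Dehomogenizing.* Set $w$ and the variable corresponding to $w^n$ equal to 1. Then $S$ becomes $\Lambda=\mathbb C[t_1,\dots,t_s,\eta,\zeta]$, which acts on $\mathbb C[v,x]$ by
$$t_i\mapsto v_i^n+v_i,\qquad\eta\mapsto x^n,\qquad\zeta\mapsto h .$$
Let $W\subset\mathbb C[v,x]$ be the space of polynomials of degree $\le n-2$. The module $\mathcal L_{(n-2)}$ becomes the kernel of $W\otimes\Lambda\to\mathbb C[v,x]$. So this kernel is generated by elements of degree $\le D$ in $t,\eta,\zeta$.

*Completing.* The ring $\mathbb C[v,x]$ is finite over $\Lambda$. By the choice of $q_0$, the origin is the only point over the origin. So $\widehat\Lambda\otimes_\Lambda\mathbb C[v,x]=\mathbb C[[v,x]]$. By flatness, the same elements generate the kernel of $W\otimes\widehat\Lambda\to\mathbb C[[v,x]]$.

Let $O=\mathbb C[[v,\zeta,x]]$. By the inverse function theorem, the substitution $t_i=v_i^n+v_i$, $\eta=x^n$ identifies $\widehat\Lambda$ with the subring $\mathbb C[[v,\zeta,x^n]]$ of $O$. Then $O$ is free over $\widehat\Lambda$ on $1,x,\dots,x^{n-1}$. Our map factors as
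$$W\otimes\widehat\Lambda\twoheadrightarrow O':=\bigoplus_{i\le n-2}\widehat\Lambda x^i\ \subset\ O\longrightarrow O/(\zeta-h)=\mathbb C[[v,x]].$$
Hence the $\widehat\Lambda$-module $K=O'\cap(\zeta-h)O$ is generated by polynomials of degree at most $nD+n-2$ in $(v,\zeta)$. Each of them vanishes at $\zeta=h$. So it equals $(\zeta-h)u$ for a polynomial $u$ of degree at most $nD+n-3$ in $(v,\zeta)$.

*Reading off syzygies.* Let $u=\sum_{i=0}^{n-1}u_ix^i\in O$ with $u_i\in\widehat\Lambda$. The element $(\zeta-h)u$ lies in $O'$ exactly when its coefficient of $x^{n-1}$ vanishes, that is, when
$$(\zeta-q_0)\,u_{n-1}=\sum_{j=1}^mq_j\,u_{n-1-j}.$$
Send $(\zeta-h)u\in K$ to $(u_{n-2},\dots,u_1)$, evaluated at $\eta=0$ and $\zeta=q_0$. The result is a syzygy of $q_1,\dots,q_m$ over $\mathbb C[[v]]$. Every syzygy arises in this way, by taking $u_{n-1}=u_0=0$.

The syzygy module over $\mathbb C[[v]]$ is therefore generated by polynomial vectors with entries of degree at most $nD+n-3$. Their homogeneous components in $\bigoplus_j\mathbb C[v](-\deg q_j)$ are syzygies of degree at most $nD+n-1$. These generate the graded syzygy module, because they do so after completion. ∎

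*Proof of Theorem C(3).* Refining the construction of Mayr and Meyer, Koh [Ko] gave, for each $r\ge1$, a system of $22r-2$ forms of degree at most 2 in $22r-1$ variables with a minimal first syzygy of degree at least $2^{2^{r-1}}$ (see also [McP, §1]). Apply Proposition 7 to this system. Then $n=22r$ and $d=22r+1$, and $\operatorname{red}(I)+1\le n^{d-1}$. ∎
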